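\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathcal{P}}

\begin{document}
\title{The Order of the Furstenberg--S\'ark\"ozy Exponent in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $F$ is an intersective polynomial, then a subset of $\Z/m\Z$ with no nonzero difference in the image of $F$ has size $O(m^{1-c})$, uniformly in $m$. We determine, up to logarithmic factors, how the best exponent $c$ depends on the degree $k$. For $k$-th powers it is $1/(k\omega^*(k))$, where $\omega^*(k)$ counts the primes $p$ with $p-1\mid k$. For the worst polynomial in one variable it is $k^{-1-\Theta(1/\log\log k)}$, and for the worst polynomial in any number of variables it is $k^{-2}$. The extremal examples also give sets of integers. In particular, there is an intersective polynomial of degree at most $k$ whose values are avoided by the differences of a subset of $\{1,\dots,N\}$ of size $N^{1-O((\log k)^3/k^2)}$.
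\end{abstract}

\maketitle
\setlength{\parskip}{6pt}

\section{Introduction}

\subsection{Background}
Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} proved that a subset of $[1,N]=\{1,\dots,N\}$ with no nonzero square difference has size $o(N)$. By work of Kamae and Mend\`es France \cite{KMF}, the squares may be replaced by the values of any intersective polynomial in one variable. Here a nonzero polynomial $F\in\Z[x_1,\dots,x_s]$ is \emph{intersective} if it has a zero modulo every natural number, or equivalently a zero in $\Z_p^s$ for every prime $p$, where $\Z_p$ denotes the $p$-adic integers.

The best known examples of large sets without such differences are built from congruences, so the problem has a natural counterpart in cyclic groups. Let $\delta(F,m)$ be the largest density of a set $A\subseteq\Z/m\Z$ such that
$$a-a'\not\equiv F(n) \pmod m$$
for all distinct $a,a'\in A$ and all $n\in\Z^s$. Define
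$$c(F)=\liminf_{m\to\infty}\frac{\log(1/\delta(F,m))}{\log m}.$$
Thus $c(F)$ is the largest number for which $\delta(F,m)\ll_{F,\epsilon} m^{-c(F)+\epsilon}$ for all $m$ and all $\epsilon>0$. Implied constants are absolute unless a subscript says otherwise. Taking representatives in $[1,m]$ shows that no power saving in the integers can have exponent larger than $c(F)$.

\subsection{Improvements and extensions}
In the integers, S\'ark\"ozy's bound was improved by Pintz, Steiger and Szemer\'edi \cite{PSS}, by Bloom and Maynard \cite{BM}, and by Green and Sawhney \cite{GS}. General intersective polynomials were treated in \cite{Lucier}, \cite{Rice}, \cite{Arala} and \cite{Adajar}. Lyall and Rice \cite{LR} considered sums $h_1(n_1)+\cdots+h_\ell(n_\ell)$, drew attention to the distance between the upper and lower bounds, and proposed the extension to all intersective polynomials in several variables. Doyle and Rice \cite{DR} carried this out for a large class. Recently OpenAI obtained a power saving for squares \cite{OAI1}, and then for every intersective polynomial in one variable \cite{OAI2}. The exponent in \cite{OAI2} depends only on the degree $k$, but it is divided by the size of a configuration that grows faster than exponentially in $k$.

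In the other direction, Ruzsa \cite{Ruzsa} used congruences to construct large sets with no $k$-th power difference. His examples give $c(x^k)<1/k$, and $c(x^k)\ll 1/(k\log k)$ when $2k+1$ is prime. They were refined by Lewko \cite{Lewko} and extended by Younis \cite{Younis}. Krachun \cite{Kra} recently passed the exponent $3/4$ for squares by combining orderings at several primes. Upper bounds in $\Z/m\Z$ for squares and cubes can be found in \cite{Ruzsa}, \cite{MR}, \cite{Gab} and \cite{FG}.

\subsection{Main results}
We close the gap between these upper and lower bounds in cyclic groups, up to powers of $\log k$. Let
$$\omega^*(k)=\#\{p \text{ prime}: p-1\mid k\},\qquad \Omega^*(k)=\max_{j\leq k}\omega^*(j).$$
The divisor bound and a theorem of Adleman, Pomerance and Rumely \cite[Proposition 10]{APR} show that
\begin{equation}\label{apr}
\log\Omega^*(k)\asymp\frac{\log k}{\log\log k}
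\end{equation}
for large $k$. Throughout the paper $k\geq2$.

\begin{theorem}\label{powers}
For every $k$,
$$\frac{1}{k\,\omega^*(k)\log k+k(\log k)^4}\ll c(x^k)\leq\frac{5}{k\,\omega^*(k)}.$$
Further, for every $N$ there is a set $A\subseteq[1,N]$ with no nonzero $k$-th power difference and
$$|A|\gg_k N^{1-5/(k\omega^*(k))}.$$
\end{theorem}

In one variable, no polynomial is appreciably worse than the worst monomial.

\begin{theorem}\label{onevar}
Every intersective $h\in\Z[x]$ of degree at most $k$ satisfies
$$c(h)\gg\frac{1}{k\,\Omega^*(k)\log k},$$
and some monomial of degree at most $k$ satisfies $c(h)\leq 10/(k\,\Omega^*(k))$. In particular, the infimum of $c(h)$ over these polynomials is $k^{-1-\Theta(1/\log\log k)}$.
\end{theorem}

In several variables the exponent is still bounded below in terms of the degree alone, but its order is different.

\begin{theorem}\label{manyvar}
Every intersective $F$ of degree at most $k$, in any number of variables, satisfies
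$$c(F)\gg\frac{1}{k^2\log k}.$$
Conversely, for every large $k$ there are an intersective $F$ of degree at most $k$ in $O(\log k)$ variables and a number $\gamma\ll(\log k)^3/k^2$ such that $c(F)\leq\gamma$. For this $F$ and every $N$, there is a set $A\subseteq[1,N]$ with no difference in the image of $F$ and $|A|\gg_k N^{1-\gamma}$.
\end{theorem}

\noindent\emph{Remark on constants.} The absolute constants in the lower bounds for $c$ are very small. The content of the theorems is the dependence on $k$.

\subsection{Some special cases}
For odd $k$ we have $\omega^*(k)=1$, so $c(x^k)$ lies between constant multiples of $k^{-1}(\log k)^{-4}$ and $k^{-1}$. The same holds for almost all $k$, because $\omega^*$ has mean $O(\log\log x)$ on $[1,x]$. By contrast, (\ref{apr}) shows that for infinitely many $k$ there are subsets of $[1,N]$ with no nonzero $k$-th power difference and of size
$$\gg_k N^{1-k^{-1-b/\log\log k}},$$
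where $b>0$ is absolute.

Since an intersective polynomial vanishes somewhere modulo $m$, the sums considered in \cite{LR} satisfy $c(h_1(x_1)+\cdots+h_\ell(x_\ell))\geq\max_i c(h_i)$. They therefore obey the bound of Theorem \ref{onevar}, and the drop to $k^{-2}$ in Theorem \ref{manyvar} cannot occur for them. The polynomial in Theorem \ref{manyvar} has a zero with unit coordinates modulo every integer, so it is also an example for the problem with prime inputs.

Our lower bounds for $c(F)$ limit Krachun's construction as well as Ruzsa's. The construction in \cite{Kra} starts from a set $C\subseteq\Z/m\Z$ with a rank in $\{0,\dots,H-1\}$ that is strictly monotone along forbidden differences, and places $|C|$ integers in $[1,N]$, where $N=mH$. Each level set of the rank avoids the forbidden differences modulo $m$. The resulting density is thus at most $\min\{\delta(F,m),1/H\}$, which is at most $N^{-c(F)/(1+c(F))+o(1)}$.

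\subsection{Motivation for $\omega^*$ from cycle lengths}
Near a $p$-adic zero of multiplicity $\mu$, a polynomial behaves like a multiple of $x^\mu$. It therefore constrains about one base-$p$ digit in every $\mu$, through the directed graph on $\F_p$ whose steps are the nonzero $\mu$-th powers. A short cycle in this graph forces a definite loss of density at each constrained digit, and the losses at different primes multiply.

Short cycles exist unless $p-1\mid\mu$, when the graph is a single cycle of length $p$. Deleting one vertex then leaves an acyclic graph. Krachun's observation is that the remaining cost, that of ordering the vertices, can be shared among several primes. This explains the factor $\omega^*(k)$. In one variable the multiplicities of the zeros add up to at most $k$, which limits the number of primes that can share. In several variables there is room for nearly $k$ zeros, each of multiplicity nearly $k$ and each serving its own prime.

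The proofs use three borrowed tools. Cycles are exploited by the rank argument for Sperner capacity of Calderbank, Frankl, Graham, Li and Shepp \cite{CFGLS} and Blokhuis \cite{Blok}; see also \cite{Alon}. Short cycles come from a theorem of Konyagin \cite{Kon}. Large primes are handled by the reflection positivity method of \cite{OAI1} and \cite{OAI2}. We give a self-contained version of that method in which the size of the configuration does not depend on the degree, and which applies as soon as $p$ exceeds a fixed power of $k$.

\subsection{What remains open}
We do not determine the exponent in the integers, and we do not improve the known upper bounds there. Our results for the integers are the lower bounds in Theorems \ref{powers} and \ref{manyvar}. Matching upper bounds would require control of the minor arcs well beyond current estimates for Weyl sums. Even in cyclic groups, the exact value of $c(x^2)$ is unknown.

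\section{Local Values and Inheritance Propositions}\label{local}

From here through Section \ref{rp}, we fix an intersective $F\in\Z[x_1,\dots,x_s]$ of degree at most $k$. We write $v_p$ for the $p$-adic valuation and $m=\prod_p p^{e_p}$.

\subsection{Levels}

\begin{definition}
A \emph{level} at $p$ is a triple $(a,w,S)$, where $a\geq0$ and $w\geq1$ are integers and $S$ is a nonempty set of units modulo $p^w$, such that $p^au\in F(\Z_p^s)$ for every $u\in\Z_p$ whose reduction lies in $S$. A \emph{ladder} of length $J$ for $p^e$ is a sequence of levels $(a_j,w_j,S_j)$, $1\leq j\leq J$, with $a_j+w_j\leq a_{j+1}$ for $j<J$ and $a_J+w_J\leq e$. We allow $J=0$.
\end{definition}

\begin{lemma}\label{monomial}
For each prime $p$ there are $\mu_p\in[1,k]$ and a nonzero $b_p\in\Z_p$ such that $b_pu^{\mu_p}\in F(\Z_p^s)$ for all $u\in\Z_p$. If $s=1$, then $\mu_p$ is the multiplicity of a root of $F$.
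\end{lemma}

\begin{proof}
Take a zero $z\in\Z_p^s$ and a vector $n\in\Z^s$ for which $F(z+tn)$ is not identically zero. Write
$$F(z+tn)=bt^\mu(1+t\psi(t)),$$
with $b\neq0$ and $\psi\in\Q_p[t]$. The map $t\mapsto t(1+t\psi(t))^{1/\mu}$ is analytic near $0$ and has derivative $1$ there. By the inverse function theorem, the image of a small neighborhood of $0$ contains $p^j\Z_p$ for some $j$. Take $\mu_p=\mu$ and $b_p=bp^{j\mu}$.
\end{proof}

We fix these choices. Put $w_p=v_p(\mu_p)+1$ for odd $p$, and $w_2=v_2(\mu_2)+2$. Then $w_p\leq2\mu_p$, and every element of $1+p^{w_p}\Z_p$ is the $\mu_p$-th power of a unit. Let $S_p$ be the set of residues modulo $p^{w_p}$ of the numbers $b_pp^{-v_p(b_p)}u^{\mu_p}$ with $u\in\Z_p^\times$. By Lemma \ref{monomial}, the triple $(v_p(b_p)+2\mu_pj,w_p,S_p)$ is a level for every $j\geq0$. These levels give a \emph{standard ladder} for $p^e$, of length
\begin{equation}\label{length}
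J\geq\frac{e-v_p(b_p)}{2\mu_p}-1.
\end{equation}

\subsection{Inheritance propositions}

\begin{proposition}\label{split}
If $m=m'm''$ with $(m',m'')=1$, then $\delta(F,m)\leq\delta(F,m')$.
\end{proposition}

\begin{proof}
Restrict an extremal set to a residue class modulo $m''$ on which its density is at least $\delta(F,m)$. All differences are now $0$ modulo $m''$, and $0$ is a value of $F$ modulo $m''$. By the Chinese Remainder Theorem, no nonzero difference is a value of $F$ modulo $m'$.
\end{proof}

Suppose that we are given a ladder $(a_{p,j},w_{p,j},S_{p,j})_{j\leq J_p}$ for each $p^{e_p}$ exactly dividing $m$. Let
$$X=\prod_{p\mid m}X_p,\qquad X_p=\prod_{j=1}^{J_p}\Z/p^{w_{p,j}}\Z.$$
For distinct $x,y\in X$, write $x\to y$ if, for every $p$, either $x_p=y_p$ or the first index $j$ at which $x_p$ and $y_p$ differ satisfies $y_{p,j}-x_{p,j}\in S_{p,j}$. A subset of $X$ is \emph{free} if it contains no pair $x\to y$.

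\begin{proposition}\label{digits}
There is a free subset of $X$ of density at least $\delta(F,m)$.
\end{proposition}

\begin{proof}
Identify a residue modulo $m$ with the base-$p$ digits of its least nonnegative residues modulo the $p^{e_p}$. The digits in positions $[a_{p,j},a_{p,j}+w_{p,j})$ form the coordinate $(p,j)$ of $X$. Fix all other digits so that an extremal set keeps density at least $\delta(F,m)$.

Suppose that two of the remaining elements satisfy $x\to y$. For each $p$, the difference of their least residues modulo $p^{e_p}$ is either $0$ or of the form $p^{a_{p,j}}u$ with $u$ reducing into $S_{p,j}$. In both cases it lies in $F(\Z_p^s)$. Their difference is therefore a value of $F$ modulo $m$, a contradiction.
\end{proof}

\section{The Rank Method: Lower Bounds for $c(F)$}\label{rank}

\subsection{Reduction to four lemmas}
Call $p$ \emph{exceptional} if $p-1\mid\mu_p$ or $p\mid\mu_p$. An exceptional prime is at most $k+1$. Let $g_p\geq2$ be the least positive number of elements of $S_p$, with repetition allowed, whose sum is $0$ modulo $p^{w_p}$. Finally, put
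$$P=(2k)^{C_0},$$
where $C_0$ is a large absolute constant chosen in Section \ref{rp}.

\begin{lemma}\label{girth}
If $p$ is exceptional, then $g_p\leq4k$. Otherwise $g_p\ll(\log p)^3$.
\end{lemma}

\begin{lemma}\label{cycles}
If every prime factor of $m$ is at most $P$, then
$$\delta(F,m)\ll_{F,k}\exp\Big(-\sum_{p\mid m}\frac{e_p}{2\mu_pg_p}\Big).$$
\end{lemma}

\begin{lemma}\label{single}
If $p\leq P$, then $\delta(F,p^e)\ll_{F,k}2^{-e/(2\mu_p)}$.
\end{lemma}

\begin{lemma}\label{large}
There is an absolute constant $d$ such that if every prime factor of $m$ exceeds $P$, then $\delta(F,m)\ll_F m^{-1/(dk)}$.
\end{lemma}

\subsection*{Proof of the lower bounds for $c$ in Theorems \ref{powers}, \ref{onevar} and \ref{manyvar}}
Write $m=m_1m_2m_3$, where $m_1$ contains the exceptional primes, $m_2$ the other primes up to $P$, and $m_3$ the primes above $P$. Let $L=\log(1/\delta(F,m))+C$, with $C$ sufficiently large in terms of $F$ and $k$. Proposition \ref{split} allows us to apply the lemmas to each factor separately. Since $\log P\ll\log k$, Lemmas \ref{girth}, \ref{cycles} and \ref{large} give
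\begin{equation}\label{three}
\log m_1\ll k^2(\log k)L,\qquad \log m_2\ll k(\log k)^4L,\qquad \log m_3\ll kL.
\end{equation}
Adding these and letting $m\to\infty$, we obtain $1/c(F)\ll k^2\log k$, as claimed in Theorem \ref{manyvar}.

There is a second estimate for $m_1$. Let $B$ be the sum of $\mu_p$ over the exceptional primes. Lemma \ref{single} gives $e_p\ll\mu_pL$ for each of them, so $\log m_1\ll B(\log k)L$. Together with the last two bounds in (\ref{three}), this yields
\begin{equation}\label{Bbound}
\frac1{c(F)}\ll B\log k+k(\log k)^4.
\end{equation}
For a given $\mu\leq k$, at most $\omega^*(\mu)+\log_2k$ exceptional primes have $\mu_p=\mu$. If $F=x^k$, then every $\mu_p$ equals $k$, so $B\leq k(\omega^*(k)+\log_2k)$. This gives the bound in Theorem \ref{powers}.

For any polynomial in one variable, the distinct root multiplicities add up to at most $k$, so $B\leq k(\Omega^*(k)+\log_2k)$. By (\ref{apr}) we have $(\log k)^3\ll\Omega^*(k)$, and (\ref{Bbound}) gives the bound in Theorem \ref{onevar}. \qed

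\subsection{Short cycles}
We need the following weak form of Konyagin's theorem on Waring's problem modulo a prime.

\begin{lemma}[Konyagin \cite{Kon}]\label{konyagin}
If $\Gamma$ is a subgroup of $\F_p^\times$ with $|\Gamma|\geq\log p$, then every element of $\F_p^\times$ is a sum of $O((\log p)^3)$ elements of $\Gamma$.
\end{lemma}

\noindent The original statement gives $O_\epsilon((\log n)^{2+\epsilon})$ summands for a subgroup of index $n$, provided that
$$p\geq n\log n/(\log(\log n+1))^{1-\epsilon}.$$
This condition follows from $|\Gamma|\geq\log p$ unless $n$ is bounded, and then the Cauchy--Davenport theorem suffices.

\subsection*{Proof of Lemma \ref{girth}}
If $p-1\mid\mu_p$, then $(p-1)p^{v_p(\mu_p)}$ divides $\mu_p$, so $p^{w_p}\leq4\mu_p$. Repeating one element of $S_p$ gives $g_p\leq p^{w_p}\leq4k$.

Suppose now that $p-1\nmid\mu_p$. The $\mu_p$-th powers of the $(p-1)$-st roots of unity in $\Z_p$ form a group of order $t\geq2$, and its elements add up to $0$. Hence $g_p\leq t<p$, which is enough if $p\mid\mu_p$ or $t<\log p$. In the remaining case $w_p=1$, and $S_p$ is a coset of a subgroup of $\F_p^\times$ of order $t\geq\log p$. Representing $-1$ by Lemma \ref{konyagin} gives $g_p\ll(\log p)^3$. \qed

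\subsection*{Proof of Lemma \ref{cycles}}
Use the standard ladders, and let $A\subseteq X$ be free of density $\alpha$. The partial sums of a shortest zero sum in $S_p$ are distinct. They form a directed cycle $C_p\subseteq\Z/p^{w_p}\Z$ of length $g_p$ whose steps lie in $S_p$. After translating $A$, we may assume that its intersection $A'$ with $\prod_pC_p^{J_p}$ has at least $\alpha\prod_pg_p^{J_p}$ elements.

Let $R_p$ be the permutation matrix of $C_p$. The real matrix $I-R_p$ has ones on its diagonal and rank $g_p-1$. Put
$$M=\bigotimes_p(I-R_p)^{\otimes J_p}.$$
If $x\neq y$ and $M(x,y)\neq0$, then each coordinate of $y-x$ is zero or lies in the relevant $S_p$, so $x\to y$. The submatrix of $M$ indexed by $A'$ is thus the identity, and $|A'|\leq\prod_p(g_p-1)^{J_p}$. It follows that
$$\alpha\leq\exp\Big(-\sum_pJ_p/g_p\Big).$$
Only finitely many primes are at most $P$, so the lemma follows from (\ref{length}) and Proposition \ref{digits}. \qed

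\subsection*{Proof of Lemma \ref{single}}
Use the standard ladder and choose $u\in S_p$. Any two distinct points $x,y\in\{0,u\}^{J}$ satisfy $x\to y$ or $y\to x$. A free set meets each translate of this cube at most once, so its density is at most $2^{-J}$. Now apply (\ref{length}) and Proposition \ref{digits}. \qed

\section{Reflection Positivity: Proof of Lemma \ref{large}}\label{rp}

The marked lists, the hierarchy of weights and the induction in this section are adapted from \cite{OAI1} and \cite{OAI2}. Those papers need a long directed cycle in order to treat the small primes and the order on $\Z$. We need only one directed edge, so we can work with a fixed power of a hexagon for every polynomial.

\subsection{Reduction to two lemmas}
Call a function $W:\F_p\to[0,1]$ \emph{regular} if $W(0)=0$ and
\begin{equation}\label{regular}
\rho:=\E_xW(x)\geq\frac1{2k},\qquad \big|\E_xW(x)e^{2\pi i\xi x/p}\big|\leq3p^{-1/2}\quad\text{for all }\xi\in\F_p^\times.
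\end{equation}
Here and below, $\E$ denotes a uniform average. The first lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{ladder}
Let $p>P$, and let $p^{a}$ be the largest power of $p$ dividing all coefficients of $F$. For each $e$ there is a ladder for $p^e$ of length at least $(e-a)/k$ in which every $w_j$ equals $1$ and every $S_j$ is the support of a regular function.
\end{lemma}

Fix
$$V=(\Z/6\Z)^{127},\qquad d=|V|,\qquad \mathbf 0=(0,\dots,0),\qquad \mathbf 2=(2,\dots,2).$$
A \emph{cut} is specified by a coordinate $i\in[1,127]$ and an element $b\in\Z/6\Z$. Its positive half is
$$V_+=\{v\in V:v_i\in\{b,b+1,b+2\}\}.$$
Its reflection $\theta$ replaces $v_i$ by $2b-1-v_i$, and exchanges $V_+$ with its complement. For a finite set $Y$, a measure $\nu$ on $Y^V$ is \emph{reflection positive} if, for every cut, the form
$$(G,G')\longmapsto\int G\big((z_v)_{v\in V_+}\big)\,G'\big((z_{\theta v})_{v\in V_+}\big)\,d\nu(z)$$
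on real functions on $Y^{V_+}$ is symmetric and positive semidefinite.

\begin{lemma}\label{law}
If $C_0$ is sufficiently large, $p>P$ and $W$ is regular, then there is a reflection positive probability measure on $\F_p^V$ under which each $z_v$ is uniform and the event $W(z_{\mathbf 2}-z_{\mathbf 0})=0$ has probability at most $p^{-3}$.
\end{lemma}

We use reflection positivity through the chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}, in the following form.

\begin{proposition}\label{chess}
Let $\nu$ be a reflection positive probability measure on $Y^V$ under which each $z_v$ is uniform. For nonnegative functions on $Y$, put $\Lambda((f_v))=\int\prod_vf_v(z_v)\,d\nu$, and write $\Lambda(f)$ when every $f_v$ equals $f$. Then
$$\Lambda((f_v))\leq\max_v\Lambda(f_v)\qquad\text{and}\qquad\Lambda(f)\geq(\E f)^d.$$
\end{proposition}

\begin{proof}
Among all assignments of the given functions to $V$, with repetition allowed, choose one that maximizes $\Lambda$. We may assume that the maximum is positive. By Cauchy--Schwarz, keeping the positive half of a cut and copying it by reflection onto the other half produces another maximizer. Do this in one coordinate with the halves $\{0,1,2\}$, $\{5,0,1\}$ and $\{4,5,0\}$, in that order. The assignment then no longer depends on that coordinate. Repeating for the other coordinates gives a constant maximizer, which proves the first inequality.

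For the second, take any $\lambda>\Lambda(f)^{1/d}$. Place $f$ at one vertex and the constant $\lambda$ at all others. The first inequality gives $\lambda^{d-1}\E f\leq\lambda^d$, so $\E f\leq\lambda$.
\end{proof}

\subsection*{Proof of Lemma \ref{large}}
Take the ladders from Lemma \ref{ladder}, so that $X=\prod_p\F_p^{J_p}$. Give each coordinate of $X$ its measure from Lemma \ref{law}, and give $X^V$ the product measure. This is reflection positive, since a tensor product of positive semidefinite matrices is positive semidefinite. We claim that every free $A\subseteq X$ satisfies
\begin{equation}\label{induct}
\Lambda(1_A)\leq\prod_pp^{-J_p}.
\end{equation}

We induct on $\sum_pJ_p$, the case of the empty product being trivial. Suppose that $z_v\in A$ for all $v\in V$. There must be a prime $p$ with $J_p\geq1$ for which the coordinate $(p,1)$ of $z_{\mathbf 2}-z_{\mathbf 0}$ lies outside $S_{p,1}$, since otherwise $z_{\mathbf 0}\to z_{\mathbf 2}$. For each $p$, this event has probability at most $p^{-3}$.

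Condition on the coordinate $(p,1)$ of every $z_v$. The probability that all $z_v$ lie in $A$ becomes $\Lambda'((1_{A_v}))$, where $\Lambda'$ belongs to the remaining coordinates and each $A_v$ is a fiber of $A$. These fibers are free for the ladders with the first level at $p$ removed. By Proposition \ref{chess} and the induction hypothesis, the conditional probability is at most $p\prod_qq^{-J_q}$. Hence
$$\Lambda(1_A)\leq\Big(\sum_pp^{-2}\Big)\prod_qq^{-J_q}\leq\prod_qq^{-J_q},$$
which proves (\ref{induct}).

By Proposition \ref{chess}, a free set has density at most $\prod_pp^{-J_p/d}$. By Lemma \ref{ladder}, $\prod_pp^{J_p}\gg_Fm^{1/k}$. Proposition \ref{digits} completes the proof. \qed

\subsection{Proof of Lemma \ref{law}}
Define $\sigma:\Z/6\Z\to\Z/6\Z$ by $\sigma(u)=u+2$ for even $u$ and $\sigma(u)=u-2$ for odd $u$. This map commutes with every reflection $u\mapsto2b-1-u$, and neither $\sigma$ nor $\sigma^2$ has a fixed point.

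\noindent\textbf{The components.} Let $T\subseteq[1,127]$ with $|T|\leq64$. A \emph{$T$-address} is an element of $(\Z/6\Z)^{[1,127]\setminus T}$. Each $v\in V$ has an address $\bar v$, obtained by deleting the coordinates in $T$. Draw an arc from $u$ to $u'$ if $u'_i=\sigma(u_i)$ for at least $64$ indices $i\notin T$. There are no loops, and there are no opposite arcs because $2\cdot64>127$. If $|T|=64$, there are no arcs at all.

Put $n_T=3^{|T|}$. Give each address $u$ a list $(y_{u,j})_{j\leq n_T}$ of elements of $\F_p$, so that there are at most $d$ entries in total. Set
$$I_T(y)=\prod_{\text{arcs }(u,u')}\ \prod_{j,j'\leq n_T}W(y_{u',j'}-y_{u,j}).$$
If $v,v'\in V$ differ in exactly one coordinate, and that coordinate lies in $T$, let $H_T(v,v')$ be $2$ when the difference is $\pm1$ and $1$ when the difference is $3$. In all other cases let $H_T(v,v')=0$. For $\mathbf j\in[1,n_T]^V$ put
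$$E_T(\mathbf j)=\exp\Big(\sum_{\{v,v'\}}H_T(v,v')1_{j_v=j_{v'}}\Big),$$
and note that $1\leq E_T\ll1$. Define a measure $\nu_T$ on $\F_p^V$ by
$$\int\Phi\,d\nu_T=\E_y\E_{\mathbf j}\,I_T(y)E_T(\mathbf j)\,\Phi\big((y_{\bar v,j_v})_{v\in V}\big).$$
The arcs and the function $H_T$ are preserved by every reflection, so $\nu_T$ is too. It is also preserved when a constant is added to every $z_v$. The required measure will be the normalization of
$$\nu=\sum_{|T|\leq64}p^{-|T|/16}\nu_T.$$
Its cut forms are symmetric and its single marginals are uniform, by the two invariances just noted.

\noindent\textbf{The edge.} If $|T|\leq63$, there is an arc from the address of $\mathbf 0$ to the address of $\mathbf 2$. Only the terms with $|T|=64$ can therefore give mass to the event $W(z_{\mathbf 2}-z_{\mathbf 0})=0$, and their total mass is $O(p^{-4})$. On the other hand, Lemma \ref{count} shows that $\nu_\emptyset$ has mass at least
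$$(2k)^{-d^2}-3d^2p^{-1/2}\geq p^{-1/2}$$
when $C_0$ is large. The normalized probability of the event is $O(p^{-7/2})$, which is at most $p^{-3}$ when $C_0$ is large.

It remains to prove positivity. Fix a cut in coordinate $i$ and a real function $G$ on $\F_p^{V_+}$. Let $Q_T$ be the value at $(G,G)$ of the cut form of $\nu_T$. For $\mathbf j\in[1,n_T]^{V_+}$, write $G_y(\mathbf j)=G((y_{\bar v,j_v})_{v\in V_+})$.

\noindent\textbf{Case 1: $i\in T$.} Here $v$ and $\theta v$ have the same address. Identifying the two halves by $\theta$, we have
$$Q_T=\E_y\,I_T(y)\,\E_{\mathbf j,\mathbf j'}\,G_y(\mathbf j)E_+(\mathbf j)\exp\Big(\sum_{v,v'\in V_+}H_T(v,\theta v')1_{j_v=j'_{v'}}\Big)E_+(\mathbf j')G_y(\mathbf j'),$$
where $E_+\geq1$ collects the interactions within one half. The matrix $(H_T(v,\theta v'))_{v,v'\in V_+}$ is block diagonal, with one block
$$\begin{pmatrix}2&0&1\\0&1&0\\1&0&2\end{pmatrix}$$
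for each line in direction $i$. This block is positive definite. The exponent above can therefore be written as $\langle\phi(\mathbf j),\phi(\mathbf j')\rangle$, where $\phi$ is an injection into a Euclidean space. The kernel $e^{\langle x,x'\rangle}$ is strictly positive definite on any finite set of distinct points, being a diagonal rescaling of a Gaussian kernel. The resulting matrices do not depend on $p$, $k$ or $W$, and there are finitely many of them. Hence
\begin{equation}\label{marked}
Q_T\gg\E_y\E_{\mathbf j}\,I_T(y)G_y(\mathbf j)^2\geq0.
\end{equation}

\noindent\textbf{Case 2: $i\notin T$.} Now the addresses split into two halves, and $y=(y_+,y_-)$. After identifying the halves, we may write
$$I_T(y)=I_+(y_+)K(y_+,y_-)I_+(y_-),$$
where $K$ is the product of the factors that cross the cut. Let $r$ be the number of these factors. No interaction $H_T$ crosses the cut, so
$$Q_T=\E_{y_+,y_-}\,\Psi(y_+)K(y_+,y_-)\Psi(y_-),\qquad\Psi(y_+)=I_+(y_+)\E_{\mathbf j}E_+(\mathbf j)G_{y_+}(\mathbf j).$$
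If $|T|=64$, then $K=1$ and $Q_T\geq0$. Otherwise, Lemma \ref{mixing} shows that $K$ differs from the nonnegative constant kernel $\rho^r$ by $O(p^{-1/8})$ in operator norm. Using Cauchy--Schwarz and $0\leq I_+\leq1$, we get
\begin{equation}\label{unmarked}
Q_T\geq-O(p^{-1/8})\,\E_{y_+}\E_{\mathbf j}\,I_+(y_+)G_{y_+}(\mathbf j)^2.
\end{equation}

Let $T'=T\cup\{i\}$. Above each $T'$-address lie three $T$-addresses in the positive half. Concatenating their lists identifies $y_+$ with a full system $y'$ of lists for $T'$. An arc between two $T'$-addresses gives an arc between any two $T$-addresses above them. Thus the factors of $I_{T'}(y')$ are among those of $I_+(y_+)$, and $I_{T'}(y')\geq I_+(y_+)$.

If indices in $[1,n_{T'}]$ are chosen uniformly for the vertices of $V_+$, then with probability $3^{-d/2}$ every vertex selects an entry from the third of its list that belongs to its own $T$-address. Conditional on this event, the choices are uniform within those thirds. So the average in (\ref{unmarked}) is at most $3^{d/2}$ times the average in (\ref{marked}) for $T'$. We conclude that
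$$Q_T\geq-O(p^{-1/8})Q_{T'},$$
and hence that $Q_T+p^{-1/16}Q_{T'}\geq0$ when $C_0$ is large.

Finally, pair each $T$ such that $i\notin T$ and $|T|\leq63$ with $T\cup\{i\}$. The unpaired sets have $i\notin T$ and $|T|=64$, and for them $Q_T\geq0$. Thus $\sum_Tp^{-|T|/16}Q_T\geq0$, as required. \qed

\section{Ranked Digits: Upper Bounds for $c(F)$}\label{constr}

Both constructions rest on the following lemma. Ranking digits lexicographically and adding the ranks over several primes is the device of Krachun \cite{Kra}, which builds on Ruzsa's digit construction \cite{Ruzsa}.

\begin{lemma}\label{ranked}
Let $F$ be an intersective polynomial, let $t\in\N$, and let $\P$ be a finite nonempty set of primes, all at least $2t$. Suppose that for each $p\in\P$ there is $\lambda_p\in\N$ such that every nonzero value of $F$ has the form $p^{j\lambda_p}u$, with $j\geq0$ and $u$ congruent modulo $p$ to one of $1,\dots,t$. Put
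$$\gamma=\Big(1+2t\sum_{p\in\P}\frac1{p\log p}\Big)\Big/\sum_{p\in\P}\lambda_p.$$
Then $c(F)\leq\gamma$. Further, for every $N$ there is $A\subseteq[1,N]$ with no nonzero difference in the image of $F$ and $|A|\gg N^{1-\gamma}$, where the implied constant depends on $\P$ and the $\lambda_p$.
\end{lemma}

\subsection*{Completion of the proofs of Theorems \ref{powers} and \ref{onevar}}
For $F=x^k$, take $\P=\{p:p-1\mid k\}$, $\lambda_p=k$ and $t=1$. The hypothesis of Lemma \ref{ranked} holds by Fermat's little theorem. The sum of $1/(p\log p)$ over all primes is less than $2$, so $\gamma\leq5/(k\omega^*(k))$.

For Theorem \ref{onevar}, choose $j\leq k$ with $\omega^*(j)=\Omega^*(k)$. Some multiple $j'$ of $j$ lies in $(k/2,k]$, and $\omega^*(j')\geq\omega^*(j)$. Then $c(x^{j'})\leq10/(k\Omega^*(k))$. The last assertion of the theorem follows from (\ref{apr}). \qed

\subsection*{Completion of the proof of Theorem \ref{manyvar}}
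Let $H=2\lfloor k/(4\log_2k)\rfloor$. Let $s$ be the largest integer such that $(H/2,H]$ contains at least $2^s$ primes, and let $\P$ consist of $2^s$ of them. By the prime number theorem, $2^s\gg H/\log H$. Label these primes by a bijection
$$\P\to\{0,1\}^s,\qquad p\mapsto(\beta_1(p),\dots,\beta_s(p)).$$
For $1\leq i\leq s$ and $\beta\in\{0,1\}$, define
$$q_{i,\beta}=\prod_{\substack{p\in\P\\ \beta_i(p)\neq\beta}}p,\qquad L_{i,\beta}=q_{i,\beta}x_i-1.$$
For each $p\in\P$, choose a positive integer $\kappa_p$ that is $1$ modulo $p$ and $0$ modulo the other primes in $\P$. Our polynomial is
$$F=\sum_{p\in\P}\kappa_p\Big(\sum_{i=1}^sL_{i,\beta_i(p)}^{\,p-1}\Big)\prod_{i=1}^sL_{i,1-\beta_i(p)}^{\,H}.$$
Its degree is at most $(s+1)H\leq k$.

Fix $p\in\P$ and abbreviate $L_i=L_{i,\beta_i(p)}$. Each summand indexed by a prime other than $p$ is divisible by $pL_i^H$ for some $i$, because the two labels differ somewhere. So $F$ vanishes at the common zero of $L_1,\dots,L_s$. The coordinates $1/q_{i,\beta_i(p)}$ of this point are units at $p$ and at every prime outside $\P$. As $p\in\P$ was arbitrary, $F$ has a zero with unit coordinates over every $\Z_q$.

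Now let $n\in\Z^s$. The integers $L_i(n)$ are nonzero. Let $j$ be the least of their $p$-adic valuations, and let $u\in[1,s]$ be the number of indices attaining it. Each $L_{i,1-\beta_i(p)}(n)$ is $-1$ modulo $p$, and $H$ is even. The summands not indexed by $p$ are divisible by $p^{jH+1}$. Therefore
$$F(n)\equiv p^{j(p-1)}u\pmod{p^{j(p-1)+1}}.$$
For large $k$ we have $2s\leq p$. Thus $F$ is intersective, $F(n)$ is never zero, and Lemma \ref{ranked} applies with $t=s$ and $\lambda_p=p-1$. Since $s\sum_{p\in\P}1/(p\log p)\ll1$, we obtain
$$\gamma\ll\frac1{2^sH}\ll\frac{\log H}{H^2}\ll\frac{(\log k)^3}{k^2},$$
as claimed. \qed

\subsection*{Proof of Lemma \ref{ranked}}
Given $N$, put
$$U=\frac{\log N}{\sum_{p\in\P}\lambda_p},\qquad J_p=\Big\lfloor\frac U{\log p}\Big\rfloor,\qquad m=\prod_{p\in\P}p^{\lambda_pJ_p}.$$
Then $N\prod_pp^{-\lambda_p}\leq m\leq N$. For $x\in\Z/m\Z$ and $0\leq j<J_p$, let $x_{p,j}$ be the base-$p$ digit in position $j\lambda_p$ of the least nonnegative residue of $x$ modulo $p^{\lambda_pJ_p}$. Let $C$ be the set of $x$ such that $x_{p,j}\leq p-1-t$ for all $p$ and $j$. Since $t/p\leq1/2$,
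$$\frac{|C|}m=\prod_{p\in\P}\Big(1-\frac tp\Big)^{J_p}\geq\exp\Big(-2tU\sum_{p\in\P}\frac1{p\log p}\Big).$$
Define
$$R_p(x)=\sum_{j=0}^{J_p-1}x_{p,j}\,p^{J_p-1-j},\qquad R(x)=\sum_{p\in\P}R_p(x).$$

Suppose that $x,y\in C$ are distinct and $y-x\equiv F(n)\pmod m$. If $x$ and $y$ agree modulo $p^{\lambda_pJ_p}$, then $R_p(x)=R_p(y)$. Otherwise their first differing base-$p$ digit is in a position $j\lambda_p$, and $y_{p,j}\equiv x_{p,j}+u\pmod p$ for some $u\in[1,t]$. As $x_{p,j}+u\leq p-1$, this congruence is an equality, and so $R_p(y)>R_p(x)$. The second case occurs for at least one $p$, so $R(y)>R(x)$.

Every level set of $R$ in $C$ therefore avoids the values of $F$ modulo $m$. Since $R$ takes at most $|\P|e^U$ values, one level set has density at least $N^{-\gamma}/|\P|$ in $\Z/m\Z$. Letting $N\to\infty$ gives $c(F)\leq\gamma$, and the representatives of this level set in $[1,m]$ form the required set $A$. \qed

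\appendix

\section{Exponential Sums and Counting Estimates}\label{app}

We first prove Lemma \ref{ladder}. The rescaled polynomials are local versions of Lucier's auxiliary polynomials \cite{Lucier}, and the restriction to nonsingular inputs follows Rice \cite{Rice}.

\subsection*{Proof of Lemma \ref{ladder}}
Let $z\in\Z_p^s$ be a zero of $F$. Write $F(z+x)=\sum_{i=1}^kG_i(x)$, with $G_i$ homogeneous of degree $i$, and let $\tau_i\in[0,\infty]$ be the least valuation of a coefficient of $G_i$. For $j\geq0$ put
$$a_j=\min_i(\tau_i+ij),\qquad F_j(x)=p^{-a_j}F(z+p^jx).$$
Then $a_0=a$ and $1\leq a_{j+1}-a_j\leq k$, so at least $(e-a)/k$ of the $a_j$ are less than $e$. It suffices to find a suitable level at each $a_j$.

The reduction of $F_j$ modulo $p$ is a nonzero polynomial of degree at most $k<p$ with no constant term. Choose $n\in\Z^s$ with $F_j(n)\not\equiv0\pmod p$, and let $\varphi(t)$ be the reduction of $F_j(tn)$. Its degree lies in $[1,k]$. Define
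$$W(x)=\frac1k\#\{t\in\F_p:\varphi(t)=x,\ \varphi(t)\varphi'(t)\neq0\}.$$
Then $0\leq W\leq1$ and $W(0)=0$. At most $2k$ values of $t$ have been removed, so $\E W\geq(p-2k)/(kp)\geq1/(2k)$. For $\xi\neq0$, Weil's bound
$$\Big|\sum_{t\in\F_p}e^{2\pi i\xi\varphi(t)/p}\Big|\leq(k-1)\sqrt p$$
shows that the Fourier coefficient in (\ref{regular}) is at most $((k-1)\sqrt p+2k)/(kp)\leq3p^{-1/2}$. So $W$ is regular. By Hensel's lemma, every element of $\Z_p$ whose reduction lies in the support $S$ of $W$ is a value of $F_j$. Hence $(a_j,1,S)$ is a level. \qed

The last two lemmas are standard consequences of quasirandomness; compare \cite[Section 2]{OAI1}. In both, $W$ is regular with mean $\rho$.

\begin{lemma}\label{count}
For a directed graph with $r$ arcs, no loops, and at most one arc on each pair of vertices,
$$\Big|\E_y\prod_{\text{arcs }(u,u')}W(y_{u'}-y_u)-\rho^r\Big|\leq3rp^{-1/2}.$$
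\end{lemma}

\begin{proof}
Replace the factors by $\rho$ one at a time. When treating the arc $(u,u')$, fix all variables except $y_u$ and $y_{u'}$. The other factors then have the form $f(y_u)g(y_{u'})$ with $|f|,|g|\leq1$. By (\ref{regular}) and Parseval's identity, the replacement changes the average by at most $3p^{-1/2}$.
\end{proof}

\begin{lemma}\label{mixing}
Suppose in addition that the graph is bipartite. Let $K(y,y')$ be the product in Lemma \ref{count}, where $y$ and $y'$ list the variables in the two parts. Then the kernel $K-\rho^r$ has operator norm $O(r^{1/4}p^{-1/8})$ between the $L^2$ spaces of the uniform probability measures.
\end{lemma}

\begin{proof}
The fourth power of the norm is at most the sum of the fourth powers of the singular values, which equals
$$\E_{y_0,y_1,y'_0,y'_1}\prod_{a,b\in\{0,1\}}\big(K(y_a,y'_b)-\rho^r\big).$$
Expand the product. Each of the sixteen terms is a power of $-\rho^r$ times an average of the kind in Lemma \ref{count}, for a graph with at most $4r$ arcs and at most one arc on each pair. The main terms add up to $(\rho^r-\rho^r)^4=0$, and the errors are $O(rp^{-1/2})$.
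\end{proof}

\end{document}
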